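\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\w}{\omega}
\newcommand{\vp}{\mathrm v}
\newcommand{\ind}{\mathbf 1}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the current fluctuation theorems\\
for one-dimensional random walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peterson and Sepp\"al\"ainen showed that the current of independent random walks in a common i.i.d.\ environment on $\Z$ fluctuates on two scales. Its quenched mean is asymptotically Brownian on the scale $n^{1/2}$. On the scale $n^{1/4}$ the remainder converges to a Gaussian process with a Brownian shift in its spatial argument. We give a short proof of both theorems. In harmonic coordinates each particle is a martingale with constant drift, and in almost every environment the current has the same limits as for classical random walks. The change of coordinates is monotone, so its only effect on the current is to move the observer. This displacement is the Brownian term in both theorems.
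\end{abstract}

\section{Introduction}

We consider infinitely many particles that perform independent nearest-neighbor walks on $\Z$ in one static random environment $\w$. The parameters are such that a single particle has a positive speed $\vp$ and diffusive fluctuations. Peterson and Sepp\"al\"ainen \cite{PS} determined the fluctuations of the current seen by an observer who travels at speed $\vp$ for a time of order $n$. To leading order, the quenched mean of the current is a multiple of the correction $Z_n(\w)$ in the quenched central limit theorem of the walk. Around this mean the current has fluctuations of order $n^{1/4}$. Their limit is the Gaussian process known from classical random walks, evaluated at a point shifted by the Brownian limit of the correction.

This paper gives a new proof of these results. Relabel each site $x$ by its harmonic coordinate $H(x)$, defined so that $H(y)-H(x)$ is $\vp$ times the quenched mean travel time from $x$ to $y>x$. In the new labels every particle is a martingale plus the drift $\vp$, wherever it starts. Since $H$ is increasing, the particles to the left of the observer are the same before and after the relabeling. So the current is \emph{exactly} the current of a system of martingales, seen by an observer whose position depends on $\w$. We prove limit theorems for the martingale system in a fixed environment, locally uniformly in the position of the observer, and substitute the random position at the end.

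Two facts about one particle suffice: an invariance principle from a moving starting point, and a Chebyshev bound. Both come from the crossing times of single edges. The quenched mean of the current, its quenched variance and the Lindeberg condition are then three instances of one dominated convergence argument.

The proof in \cite{PS} works in the original coordinates. It starts from the quenched invariance principle for the position of the walk and a maximal inequality of Goldsheid, and adds a uniform integrability theorem. It then passes through a chain of approximations, with a slowly growing spatial cutoff, a separate estimate for small times and a truncation of the occupation variables. None of these steps is needed here. The only facts about random walk in random environment (RWRE) that we quote concern the first two moments of a crossing time. The other tools are the ergodic theorem, the martingale invariance principle and the Lindeberg--Feller theorem. The argument also weakens the moment assumption of \cite{PS}, and it yields an almost sure statement, Theorem \ref{thm:quenched}.

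\subsection*{Literature}
Current fluctuations of independent particles in a homogeneous medium were studied in \cite{DGL,Ku,Se05}. The theorems proved here are those of \cite{PS}. They are also presented in \cite[Chapter 3]{Se10}, and we know of no different proof. A dynamical environment is treated in \cite{JRS}, under the same second moment assumption as ours. We follow these works in viewing the centered current as a sum over starting sites and applying the Lindeberg--Feller method.

Harmonic coordinates are a standard tool \cite{Ko}. The martingale we use is the one in \cite[Section 2.2]{Ze}, and it appears in the appendix of \cite{PS} as a means of bounding moments. Goldsheid's implicit centering of a single walk \cite{Go} amounts to inverting $H$. A related correction of the density field was used for exclusion with bond disorder in \cite{JL}. The decomposition of a walk into independent crossings goes back to Solomon \cite{So}. What is new here is to carry out the whole analysis of the current in harmonic coordinates.

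\subsection*{Organization of the paper}
Section \ref{sec:results} contains the model and the statements. Section \ref{sec:walk} establishes the facts about one particle. The quenched mean is treated in Section \ref{sec:mean} and the centered current in Section \ref{sec:centered}. For completeness, the Appendix proves the known invariance principle for $Z_n$.

\section{The model and the main results}\label{sec:results}

An environment is a sequence $\w=(\w_x)_{x\in\Z}$ in $(0,1)$, with law $P$ and shifts $(\theta^x\w)_y=\w_{x+y}$. Under the quenched law $P_\w$, the walks $X^{m,k}$, $m\in\Z$, $k\ge1$, are independent. The walk $X^{m,k}$ starts at $m$ and steps from $x$ to $x+1$ with probability $\w_x$, and otherwise to $x-1$. Site $m$ initially holds $\eta_0(m)$ particles, which follow the walks with $k\le\eta_0(m)$. The averaged law is $\PP=\int P_\w\,P(d\w)$, and the three expectations are $E_P$, $E_\w$ and $\EE$. We drop the superscript $k$ when it equals $1$, and we round real time indices down. The letters $B$ and $W$ denote standard Brownian motions, and $\bE$ is the expectation for limit objects.

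\begin{asm}\label{a1}
The $\w_x$ are i.i.d., and $P(\kappa\le\w_0\le1-\kappa)=1$ for some $\kappa>0$.
\end{asm}

\begin{asm}\label{a2}
The ratios $\rho_x=(1-\w_x)/\w_x$ satisfy $E_P\rho_0^2<1$.
\end{asm}

\begin{asm}\label{a3}
Under $P_\w$ the variables $\eta_0(m)$ are independent of each other and of the walks. For each $j$, the probability $P_\w(\eta_0(m)=j)$ is measurable in $\w$ and equals $P_{\theta^m\w}(\eta_0(0)=j)$.
\end{asm}

\begin{asm}\label{a4}
$\EE[\eta_0(0)^2]<\infty$.
\end{asm}

These assumptions are in force throughout. Put
\[
\mu_m=E_\w\eta_0(m),\qquad \nu_m=\Var_\w\eta_0(m),\qquad \mu=E_P\mu_0,\qquad \sigma_0^2=E_P\nu_0 .
\]
Assumptions \ref{a1}--\ref{a3} are those of \cite{PS}. In place of Assumption \ref{a4}, that paper has the stronger condition $E_P[\mu_0^{2+\varepsilon}+\nu_0^{2+\varepsilon}]<\infty$.

The speed of a walk is $\vp=(1-E_P\rho_0)/(1+E_P\rho_0)$. Let $T^x_y$ be the time at which $X^x$ first hits $y$, and let $e_x=E_\w T^x_{x+1}$ and $g_x=\Var_\w T^x_{x+1}$. We quote the following classical facts (\cite{So}; see also \cite[Lemmas 2 and 3]{Go} or \cite[Section 2]{AP}):
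\begin{equation}\label{moments}
e_x=1+2\sum_{j\ge0}\rho_x\rho_{x-1}\cdots\rho_{x-j},\qquad
E_Pe_0=\frac1\vp,\qquad E_P[e_0^2+g_0]<\infty .
\end{equation}
Set $\sigma_1^2=\vp^3E_Pg_0$ and $\sigma_2^2=\vp^2\Var_P(e_0)$. The \emph{harmonic coordinate} $H:\Z\to\R$ and the correction $Z$ are defined by
\begin{equation}\label{Hdef}
H(0)=0,\qquad H(x+1)-H(x)=\vp e_x,\qquad h(x)=H(x)-x,\qquad Z_{nt}=h(\fl{nt\vp}).
\end{equation}
They depend on $\w$ only, and $h$ and $Z_{nt}$ are the same as in \cite{PS}. Since $e_x\ge1$, the function $H$ is strictly increasing and $|H(x)|\ge\vp|x|$. We abbreviate $z_n(t)=n^{-1/2}Z_{nt}$.

For $t\ge0$ and $r\in\R$, the current is
\begin{equation}\label{Ydef}
Y_n(t,r)=\sum_{m\in\Z}\sum_{k=1}^{\eta_0(m)}
\Bigl(\ind\{X^{m,k}_{nt}\le nt\vp+r\sqrt n\}-\ind\{m\le0\}\Bigr).
\end{equation}
This is the net number of particles that pass from the right to the left of an observer who moves from $0$ to $nt\vp+r\sqrt n$ in time $nt$. The first theorem describes its quenched mean.

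\begin{theorem}[{\cite[Theorem 2.2]{PS}}]\label{thm:mean}
For all $\varepsilon>0$ and $0<R,T<\infty$,
\[
\lim_{n\to\infty}P\Bigl(\sup_{0\le t\le T,\ |r|\le R}
\bigl|E_\w Y_n(t,r)-\mu r\sqrt n-\mu Z_{nt}\bigr|\ge\varepsilon\sqrt n\Bigr)=0 .
\]
Consequently the two-parameter process $n^{-1/2}E_\w Y_n(t,r)$ converges weakly to $\mu\sigma_2W(t)+\mu r$.
\end{theorem}

To describe the centered current $V_n=Y_n-E_\w Y_n$, let $\Psi_{\alpha^2}(x)=\bE(\alpha B_1-x)^+$ for $\alpha\ge0$. In terms of the $N(0,\alpha^2)$ density and distribution function, this is $\alpha^2\phi_{\alpha^2}(x)-x\Phi_{\alpha^2}(-x)$ when $\alpha>0$. Let $V^0$ be the centered Gaussian process on $\R_+\times\R$ with covariance
\begin{equation}\label{Gamma}
\begin{aligned}
\Gamma((s,q),(t,r))={}&\mu\bigl(\Psi_{\sigma_1^2(s+t)}(q-r)-\Psi_{\sigma_1^2|s-t|}(q-r)\bigr)\\
&+\sigma_0^2\bigl(\Psi_{\sigma_1^2s}(-q)+\Psi_{\sigma_1^2t}(r)-\Psi_{\sigma_1^2(s+t)}(r-q)\bigr).
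\end{aligned}
\end{equation}
Let $Z=\sigma_2W$ be independent of $V^0$, and put $V(t,r)=V^0(t,r+Z(t))$.

\begin{theorem}[{\cite[Theorem 2.3]{PS}}]\label{thm:centered}
Under $\PP$, the finite-dimensional distributions of $(n^{-1/4}V_n(t,r),z_n(t))$ converge to those of $(V(t,r),Z(t))$.
\end{theorem}

The shift disappears for an observer who ends at $nt\vp-Z_{nt}+r\sqrt n$. The centered current seen by this observer is $V^{(q)}_n(t,r)=V_n(t,r-z_n(t))$.

\begin{theorem}[{\cite[Theorem 2.7]{PS}}]\label{thm:shifted}
Under $\PP$, the finite-dimensional distributions of $(n^{-1/4}V^{(q)}_n(t,r),z_n(t))$ converge to those of the independent pair $(V^0(t,r),Z(t))$.
\end{theorem}

All three theorems come from one statement about the current in harmonic coordinates. For a point $p=(t,a)\in\R_+\times\R$, define
\begin{equation}\label{Jdef}
\chi_n^{m,k}(p)=\ind\{H(X^{m,k}_{nt})-\fl{nt}\vp\le a\sqrt n\}-\ind\{m\le0\},
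\qquad
J_n(p)=\sum_{m\in\Z}\sum_{k=1}^{\eta_0(m)}\chi^{m,k}_n(p),
\end{equation}
and $\bar J_n=J_n-E_\w J_n$. Because $H$ is strictly increasing,
\begin{equation}\label{identity}
Y_n(t,r)=J_n(t,A_n(t,r)),\qquad\text{where }
A_n(t,r)=\frac{H(\fl{nt\vp+r\sqrt n})-\fl{nt}\vp}{\sqrt n}.
\end{equation}
The level $A_n$ depends on $\w$ only, so also $V_n(t,r)=\bar J_n(t,A_n(t,r))$. We will see that $A_n(t,r)$ is close to $r+z_n(t)$.

\begin{theorem}\label{thm:quenched}
For $P$-a.e.\ $\w$ the following statements hold.
\begin{enumerate}
\item[(a)] If $p_n\to p=(t,a)$ in $\R_+\times\R$, then $n^{-1/2}E_\w J_n(p_n)\to\mu a$.
\item[(b)] If $p_n^j\to p^j$ in $\R_+\times\R$ for $1\le j\le N$, then under $P_\w$ the vector $(n^{-1/4}\bar J_n(p_n^j))_{j\le N}$ converges weakly to $(V^0(p^j))_{j\le N}$.
\end{enumerate}
\end{theorem}

The moving points supply the uniformity needed to substitute $A_n$. Indeed, if $f$ is continuous and $f_n(p_n)\to f(p)$ whenever $p_n\to p$, then $f_n\to f$ uniformly on compact sets.

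\section{Central limit theory for one particle}\label{sec:walk}

Say that a nonnegative sequence $(w_x)_{x\in\Z}$ \emph{has average} $\bar w<\infty$ if both $n^{-1}\sum_{x=0}^{n-1}w_x$ and $n^{-1}\sum_{x=-n}^{-1}w_x$ tend to $\bar w$. In that case, for $u\ge0$ and integers $m_n=o(n)$,
\begin{equation}\label{avg}
\sum_{|x|\le n}w_x=O(n),\qquad \max_{|x|\le n}w_x=o(n),\qquad
\frac1n\sum_{x=m_n}^{m_n+\fl{nu}-1}w_x\to u\bar w .
\end{equation}
By Birkhoff's theorem, an integrable stationary ergodic sequence almost surely has its expectation as its average. We use this for countably many sequences, among them $e_x$, $e_x^2$, $g_x$, $\mu_x$ and $\nu_x$, so one null set of environments covers all uses. In particular, $H(x)/x\to1$ as $|x|\to\infty$. Constants $C$ may depend on $\w$.

We use the martingale invariance principle in this form (\cite[Theorem 3.2]{Mc}, \cite[Theorem 7.1.4]{EK}). For each $n$, let $(\Delta_{n,\ell})_{\ell\ge1}$ be martingale differences. Suppose that for every $t>0$,
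\begin{equation}\label{mclt}
n^{-1/2}\max_{\ell\le nt}|\Delta_{n,\ell}|\to0\ \text{ in }L^2,\qquad
n^{-1}\sum_{\ell\le nt}\Delta_{n,\ell}^2\to\sigma^2t\ \text{ in probability}.
\end{equation}
Then $t\mapsto n^{-1/2}\sum_{\ell\le nt}\Delta_{n,\ell}$ converges weakly to $\sigma B$ in $D[0,\infty)$.

For integers $\ell\ge0$, let $M^m_\ell=H(X^m_\ell)-H(m)-\ell\vp$.

\begin{lem}\label{lem:mart}
Under $P_\w$ the process $M^m$ is a martingale, and
\begin{equation}\label{L2}
E_\w(M^m_\ell)^2\le\vp^2\sum_{x=m}^{m+\ell-1}g_x,\qquad
E_\w\sum_{\ell=1}^{T^m_{m+1}}(M^m_\ell-M^m_{\ell-1})^2=\vp^2g_m .
\end{equation}
\end{lem}

\begin{proof}
Let $y>m$ and $\tau=T^m_y$. By the strong Markov property, $\tau$ is a sum of independent crossing times. Hence $\vp E_\w\tau=H(y)-H(m)$ and $\Var_\w\tau=\sum_{x=m}^{y-1}g_x$. If $(\mathcal F_\ell)$ is the filtration of $X^m$, the Markov property gives
$\vp E_\w[\tau\mid\mathcal F_\ell]=\vp(\ell\wedge\tau)+H(y)-H(X^m_{\ell\wedge\tau})$. Therefore
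\[
M^m_{\ell\wedge\tau}=\vp\bigl(E_\w\tau-E_\w[\tau\mid\mathcal F_\ell]\bigr).
\]
The right side is a martingale that converges in $L^2$ to $\vp(E_\w\tau-\tau)$. Since $\tau\ge y-m$ and $y$ is arbitrary, $M^m$ is a martingale. The choice $y=m+\ell$ gives the inequality in \eqref{L2}. The choice $y=m+1$ and the orthogonality of increments give the equality.
\end{proof}

\begin{lem}\label{lem:fclt}
For $P$-a.e.\ $\w$ and every integer sequence $m_n=o(n)$, the process $t\mapsto n^{-1/2}M^{m_n}_{nt}$ converges weakly to $\sigma_1B$ under $P_\w$.
\end{lem}

\begin{proof}
We check \eqref{mclt}. Up to time $nt$ the walk stays in an interval $[-Cn,Cn]$. So the increments of $M^{m_n}$ are bounded by $2\vp\max_{|x|\le Cn}e_x$, which is $o(\sqrt n)$ by \eqref{avg} applied to $e_x^2$.

For the quadratic variation we realize all starting points on one probability space. Given $\w$, take independent paths $\gamma_x$, $x\in\Z$, where $\gamma_x$ is a walk started at $x$ and stopped at $x+1$. The concatenation of $\gamma_m,\gamma_{m+1},\dots$ has the law of $X^m$. Let $\tau_x$ be the duration of $\gamma_x$, and let $Q_x$ be the sum of the squared increments of $\ell\mapsto H(\gamma_x(\ell))-\ell\vp$.

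We can generate $\gamma_x-x$ as a fixed function of $(\theta^x\w,U_x)$, with i.i.d.\ uniform variables $U_x$ independent of $\w$. Then $(\tau_x,Q_x)_{x\in\Z}$ is a factor of an i.i.d.\ sequence, so it is stationary and ergodic under the averaged law. By \eqref{moments} and \eqref{L2}, its means are $1/\vp$ and $\sigma_1^2/\vp$. Thus, for $P$-a.e.\ $\w$, the two sequences have these averages $P_\w$-almost surely.

Now apply \eqref{avg}. The walk from $m_n$ reaches $m_n+\fl{nu}$ at time $nu/\vp+o(n)$, and the quadratic variation of $M^{m_n}$ at that time is $\sigma_1^2nu/\vp+o(n)$. Quadratic variation is nondecreasing. Taking $u$ slightly below and slightly above $t\vp$ shows that its value at time $nt$ is $\sigma_1^2nt+o(n)$.
\end{proof}

We translate these lemmas into statements about the contribution $\chi^m_n$ of one particle. Its Brownian counterpart, for $x\in\R$ and $p=(t,a)$, is
\[
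\chi_x(p)=\ind\{x+\sigma_1B_t\le a\}-\ind\{x\le0\}.
\]

\begin{prop}\label{prop:chi}
For $P$-a.e.\ $\w$ the following statements hold.
\begin{enumerate}
\item[(a)] For each $L\ge1$ there is $C<\infty$ such that, for all $p\in[0,L]\times[-L,L]$ and all $n$ and $m$,
\[
\chi^m_n(p)=0\ \text{ if }|m|>Cn,\qquad\text{and}\qquad
E_\w|\chi^m_n(p)|\le\frac{C}{1+m^2/n}.
\]
\item[(b)] Let $p^j_n\to p^j=(t^j,a^j)$ for $1\le j\le N$, and let $m_n/\sqrt n\to x\notin\{0,a^1,\dots,a^N\}$. Then under $P_\w$ the vector $(\chi^{m_n}_n(p^j_n))_{j\le N}$ converges weakly to $(\chi_x(p^j))_{j\le N}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $p=(t,a)$ and $\ell=\fl{nt}$, so that
\begin{equation}\label{chiM}
\chi^m_n(p)=\ind\{H(m)+M^m_\ell\le a\sqrt n\}-\ind\{m\le0\}.
\end{equation}

(a) If $|m|>\ell$, then $H(X^m_\ell)$ has the sign of $m$ and absolute value at least $\vp(|m|-\ell)$. So $\chi^m_n(p)=0$ once $\vp(|m|-\ell)>\ell\vp+L\sqrt n$, which proves the first claim. For the remaining $m$ we have $|m|+\ell\le Cn$, and \eqref{L2} and \eqref{avg} give $E_\w(M^m_\ell)^2\le Cn$. By \eqref{chiM}, $\chi^m_n(p)\ne0$ forces $|M^m_\ell|\ge\vp|m|-L\sqrt n$. When $\vp|m|\ge2L\sqrt n$, Chebyshev's inequality bounds the probability of this event by $Cn/m^2$. For smaller $|m|$, use $|\chi^m_n(p)|\le1$.

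(b) We have $n^{-1/2}H(m_n)\to x$. Write $p^j_n=(t^j_n,a^j_n)$. By Lemma \ref{lem:fclt} and the continuity of Brownian paths, the variables $n^{-1/2}(H(m_n)+M^{m_n}_{nt^j_n})-a^j_n$ converge jointly in law to $x+\sigma_1B_{t^j}-a^j$. As $x\ne a^j$, these limits have no atom at $0$, even when $t^j=0$. As $x\ne0$, also $\ind\{m_n\le0\}\to\ind\{x\le0\}$. The claim follows from \eqref{chiM}.
\end{proof}

Finally, we need the invariance principle for the correction. It is known \cite{Pe,Ze}, and the Appendix gives a short proof.

\begin{prop}\label{prop:h}
Under $P$, the process $n^{-1/2}h(\fl{nu})$, $u\ge0$, converges weakly to $\sigma_2W(u/\vp)$. In particular, $z_n$ converges weakly to $Z$.
\end{prop}

\section{The quenched mean of the current}\label{sec:mean}

Every sum over starting sites will be evaluated with the following deterministic lemma.

\begin{lem}\label{lem:sum}
Let $(w_m)_{m\in\Z}$ be nonnegative with average $\bar w$. Let $F_n:\Z\to\R$ satisfy $|F_n(m)|\le C/(1+m^2/n)$. Suppose that for a.e.\ $x\in\R$ we have $F_n(m_n)\to F(x)$ whenever $m_n/\sqrt n\to x$. Then $F$ is integrable and
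\[
n^{-1/2}\sum_{m\in\Z}w_mF_n(m)\to\bar w\int_\R F(x)\,dx .
\]
\end{lem}

\begin{proof}
Since $w_m=(w_m+1)-1$, we may assume $w_m\ge1$. Cut $\R$ into consecutive intervals of lengths $w_m$, $m\in\Z$, and let $m(u)$ be the index of the interval containing $u$. Then $m(u)/u\to1/\bar w$ as $|u|\to\infty$. In particular, there is $c>0$ with $1+m(u)^2\ge cu^2$ for all $u$. Now
\[
n^{-1/2}\sum_{m\in\Z}w_mF_n(m)=\int_\R F_n\bigl(m(u\sqrt n)\bigr)\,du .
\]
The integrand tends to $F(u/\bar w)$ for a.e.\ $u$, and its absolute value is at most $C/\max(1,cu^2)$. Apply dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quenched}(a)]
By Proposition \ref{prop:chi}, Lemma \ref{lem:sum} applies with $w_m=\mu_m$ and $F_n(m)=E_\w\chi^m_n(p_n)$. Since $\int\chi_x(p)\,dx=a-\sigma_1B_t$, we get
\[
n^{-1/2}E_\w J_n(p_n)=n^{-1/2}\sum_m\mu_mE_\w\chi^m_n(p_n)\to\mu\int_\R\bE\chi_x(p)\,dx=\mu a .\qedhere
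\]
\end{proof}

It remains to locate the observer.

\begin{lem}\label{lem:A}
For $0<R,T<\infty$,
\[
\delta_n:=\sup_{0\le t\le T,\ |r|\le R}|A_n(t,r)-r-z_n(t)|\to0\quad\text{in $P$-probability}.
\]
\end{lem}

\begin{proof}
By \eqref{Hdef} and \eqref{identity}, $A_n(t,r)$ is within $n^{-1/2}$ of $r+n^{-1/2}h(\fl{nt\vp+r\sqrt n})$. So for large $n$,
\[
\delta_n\le n^{-1/2}+n^{-1/2}\max\bigl\{|h(y)-h(x)|:\ -n\le x,y\le(T+1)n,\ |x-y|\le R\sqrt n+1\bigr\}.
\]
The increments of $h$ are stationary, so shifting the range to $0\le x,y\le(T+2)n$ does not change the law of the maximum. The bound then tends to $0$ in probability, because the limit in Proposition \ref{prop:h} has continuous paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Let $A_n^*$ be the supremum of $|A_n(t,r)|$ over $0\le t\le T$ and $|r|\le R$. The sequence $A_n^*$ is tight by Lemma \ref{lem:A} and Proposition \ref{prop:h}. On the event $\{A^*_n\le L\}$, identity \eqref{identity} gives
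\[
\sup_{0\le t\le T,\ |r|\le R}\bigl|n^{-1/2}E_\w Y_n(t,r)-\mu r-\mu z_n(t)\bigr|
\le\sup_{0\le t\le T,\ |a|\le L}\bigl|n^{-1/2}E_\w J_n(t,a)-\mu a\bigr|+\mu\delta_n .
\]
The first term on the right tends to $0$ almost surely by Theorem \ref{thm:quenched}(a), and the second tends to $0$ in probability. Let $n\to\infty$ and then $L\to\infty$. The weak convergence now follows from Proposition \ref{prop:h}.
\end{proof}

\section{The centered current}\label{sec:centered}

We first express $\Gamma$ through the variables $\chi_x$, as in \cite[Section 5]{PS}.

\begin{lem}\label{lem:cov}
For $p,p'\in\R_+\times\R$,
\[
\Gamma(p,p')=\mu\int_\R\Cov\bigl(\chi_x(p),\chi_x(p')\bigr)\,dx
+\sigma_0^2\int_\R\bE\chi_x(p)\,\bE\chi_x(p')\,dx .
\]
\end{lem}

\begin{proof}
For real $b$, put $I_b(x)=\ind\{x\le b\}-\ind\{x\le0\}$. Then
\[
\int_\R I_b(x)I_{b'}(x)\,dx=\tfrac12\bigl(|b|+|b'|-|b-b'|\bigr)=b^++(b')^--(b-b')^+ .
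\]
For $p=(s,q)$ and $p'=(t,r)$, take $b=q-\sigma_1B_s$ and $b'=r-\sigma_1B_t$. Then $\chi_x(p)=I_b(x)$ and $\chi_x(p')=I_{b'}(x)$. Let $b''$ be a copy of $b'$ independent of $b$. By Fubini's theorem, the two integrals in the lemma are
\[
\bE(b''-b)^+-\bE(b'-b)^+\qquad\text{and}\qquad \bE b^++\bE(b'')^--\bE(b-b'')^+ .
\]
By the definition of $\Psi$, these are the coefficients of $\mu$ and $\sigma_0^2$ in \eqref{Gamma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quenched}(b)]
By the Cram\'er--Wold device, it is enough to treat a linear combination with real coefficients $\alpha_1,\dots,\alpha_N$. Put $c=\sum_j|\alpha_j|$ and
\[
\psi^{m,k}_n=\sum_j\alpha_j\chi^{m,k}_n(p^j_n),\qquad
\psi_x=\sum_j\alpha_j\chi_x(p^j),\qquad
u_n(m)=\sum_{k=1}^{\eta_0(m)}\psi^{m,k}_n-\mu_mE_\w\psi^m_n .
\]
Then $\sum_j\alpha_j\bar J_n(p^j_n)=\sum_mu_n(m)$. Under $P_\w$ this is a finite sum of independent centered variables. We have $|\psi^m_n|\le c$, and Proposition \ref{prop:chi} shows that each of
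\[
E_\w[(\psi^m_n)^2],\qquad (E_\w\psi^m_n)^2,\qquad \Var_\w\psi^m_n
\]
is an admissible $F_n(m)$ in Lemma \ref{lem:sum}. In each case $F(x)$ is the same expression in $\psi_x$.

The formula for the variance of a random sum, with Lemmas \ref{lem:sum} and \ref{lem:cov}, gives
\begin{align*}
n^{-1/2}\sum_mE_\w[u_n(m)^2]
&=n^{-1/2}\sum_m\bigl(\mu_m\Var_\w\psi^m_n+\nu_m(E_\w\psi^m_n)^2\bigr)\\
&\to\mu\int_\R\Var\psi_x\,dx+\sigma_0^2\int_\R(\bE\psi_x)^2\,dx
=\sum_{j,j'}\alpha_j\alpha_{j'}\Gamma(p^j,p^{j'}).
\end{align*}

For the Lindeberg condition, let $\zeta_m=\eta_0(m)+\mu_m$. Then $|u_n(m)|\le c\zeta_m$, and by Minkowski's inequality
\[
E_\w[u_n(m)^2\mid\eta_0(m)]\le\zeta_m^2\,E_\w[(\psi^m_n)^2].
\]
For each positive integer $L$, the weights $w_m=E_\w[\zeta_m^2;\,\zeta_m>L]$ are stationary and ergodic, and they are integrable by Assumption \ref{a4}. Given $\varepsilon>0$, as soon as $\varepsilon n^{1/4}\ge cL$ we have
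\[
n^{-1/2}\sum_mE_\w\bigl[u_n(m)^2;\,|u_n(m)|>\varepsilon n^{1/4}\bigr]
\le n^{-1/2}\sum_mw_mE_\w[(\psi^m_n)^2].
\]
By Lemma \ref{lem:sum}, the right side tends to $\EE[\zeta_0^2;\,\zeta_0>L]\int\bE[\psi_x^2]\,dx$. This limit vanishes as $L\to\infty$. The Lindeberg--Feller theorem completes the proof. (If the limiting variance is $0$, Chebyshev's inequality suffices.)
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:centered} and \ref{thm:shifted}]
Fix points $(t_j,r_j)$, $1\le j\le N$, and $\alpha,\beta\in\R^N$. Write $\mathbf r=(r_j)_j$, $\mathbf z_n=(z_n(t_j))_j$ and $\mathbf Z=(Z(t_j))_j$. For $\mathbf a\in\R^N$, set
\[
\varphi_n^\w(\mathbf a)=E_\w\exp\Bigl\{in^{-1/4}\sum_j\alpha_j\bar J_n(t_j,a_j)\Bigr\},\qquad
\varphi(\mathbf a)=\bE\exp\Bigl\{i\sum_j\alpha_jV^0(t_j,a_j)\Bigr\}.
\]
The function $\varphi$ is continuous because $\Gamma$ is. By Theorem \ref{thm:quenched}(b), for $P$-a.e.\ $\w$ we have $\varphi^\w_n\to\varphi$ uniformly on compact sets. Both functions are bounded by $1$. Hence, for every tight sequence of random vectors $\mathbf a_n=\mathbf a_n(\w)$,
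\begin{equation}\label{subst}
E_P\bigl|\varphi^\w_n(\mathbf a_n)-\varphi(\mathbf a_n)\bigr|\to0 .
\end{equation}

Take $\mathbf a_n=(A_n(t_j,r_j))_j$. By Lemma \ref{lem:A} and Proposition \ref{prop:h}, $(\mathbf a_n,\mathbf z_n)$ converges weakly to $(\mathbf r+\mathbf Z,\mathbf Z)$. So \eqref{identity} and \eqref{subst} give
\[
\EE\exp\Bigl\{in^{-1/4}\sum_j\alpha_jV_n(t_j,r_j)+i\beta\cdot\mathbf z_n\Bigr\}
=E_P\bigl[\varphi^\w_n(\mathbf a_n)\exp(i\beta\cdot\mathbf z_n)\bigr]
\to\bE\bigl[\varphi(\mathbf r+\mathbf Z)\exp(i\beta\cdot\mathbf Z)\bigr].
\]
The limit is the characteristic function of $((V(t_j,r_j))_j,\mathbf Z)$ at $(\alpha,\beta)$. This proves Theorem \ref{thm:centered}.

For $V_n^{(q)}$, take instead $\mathbf a_n=(A_n(t_j,r_j-z_n(t_j)))_j$. Since $\mathbf z_n$ is tight, Lemma \ref{lem:A} shows that $\mathbf a_n\to\mathbf r$ in probability. The same computation now has the limit $\varphi(\mathbf r)\,\bE\exp(i\beta\cdot\mathbf Z)$, which proves Theorem \ref{thm:shifted}.
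\end{proof}

\begin{rem}
By \eqref{subst} and Lemma \ref{lem:A}, the quenched characteristic function of the vector $(n^{-1/4}V_n(t_j,r_j))_j$ differs from $\varphi(\mathbf r+\mathbf z_n)$ by a term that vanishes in $L^1(P)$. The display after Theorem 2.3 of \cite{PS} should be read in this conditional sense, because the limit $\varphi(\mathbf r+\mathbf Z)$ is in general random.
\end{rem}

\appendix
\section*{Appendix: Invariance principle for the correction}

We prove Proposition \ref{prop:h} by Gordin's martingale approximation \cite{Gor}; compare \cite[Section 3]{AP}. Let $\bar\rho=E_P\rho_0$ and $d_x=(\rho_x-\bar\rho)(1+e_{x-1})$. By \eqref{moments}, $e_{x-1}$ is a function of $(\w_y)_{y<x}$, and $e_x=1+\rho_x(1+e_{x-1})$. Hence $(d_x)$ is a stationary ergodic sequence of square-integrable martingale differences, and
\[
e_x-\vp^{-1}=\bar\rho\,(e_{x-1}-\vp^{-1})+d_x .
\]
Taking variances gives $E_Pd_0^2=(1-\bar\rho^2)\Var_P(e_0)$. Summing over sites gives, for $x\ge0$,
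\[
(1-\bar\rho)\,h(x)=\vp\sum_{y=0}^{x-1}d_y+\vp\bar\rho\,(e_{-1}-e_{x-1}).
\]
By \eqref{avg} applied to $e_x^2$, the last term is almost surely $o(\sqrt n)$, uniformly over $0\le x\le Ln$ for each $L$. The differences $d_y$ satisfy \eqref{mclt} with $\sigma^2=E_Pd_0^2$. The second condition there is the ergodic theorem, and the first follows from
\[
E_P\max_{0\le y<k}d_y^2\le K+k\,E_P[d_0^2;\,d_0^2>K]\qquad\text{for every }K>0 .
\]
So $n^{-1/2}h(\fl{nu})$ converges weakly to a Brownian motion whose variance per unit of $u$ is
\[
\frac{\vp^2(1-\bar\rho^2)}{(1-\bar\rho)^2}\Var_P(e_0)=\vp\Var_P(e_0)=\frac{\sigma_2^2}{\vp}.
\]
Setting $u=t\vp$ gives the statement about $z_n$. \qed

\begin{thebibliography}{99}

\bibitem{AP}
S.~W. Ahn and J.~Peterson (2017).
Quenched central limit theorem rates of convergence for one-dimensional random walks in random environments.
arXiv:1704.03020.

\bibitem{DGL}
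D.~D\"urr, S.~Goldstein and J.~L. Lebowitz (1985).
Asymptotics of particle trajectories in infinite one-dimensional systems with collisions.
\emph{Comm. Pure Appl. Math.} \textbf{38} 573--597.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz (1986).
\emph{Markov Processes: Characterization and Convergence}. Wiley, New York.

\bibitem{Go}
I.~Ya. Goldsheid (2007).
Simple transient random walks in one-dimensional random environment: the central limit theorem.
\emph{Probab. Theory Related Fields} \textbf{139} 41--64. arXiv:math/0605775.

\bibitem{Gor}
M.~I. Gordin (1969).
The central limit theorem for stationary processes.
\emph{Dokl. Akad. Nauk SSSR} \textbf{188} 739--741.

\bibitem{JL}
M.~D. Jara and C.~Landim (2008).
Quenched non-equilibrium central limit theorem for a tagged particle in the exclusion process with bond disorder.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{44} 341--361.

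\bibitem{JRS}
M.~Joseph, F.~Rassoul-Agha and T.~Sepp\"al\"ainen (2019).
Independent particles in a dynamical random environment.
In \emph{Probability and Analysis in Interacting Physical Systems}. Springer Proc. Math. Stat. \textbf{283} 75--121.

\bibitem{Ko}
S.~M. Kozlov (1985).
The method of averaging and walks in inhomogeneous environments.
\emph{Russian Math. Surveys} \textbf{40} 73--145.

\bibitem{Ku}
R.~Kumar (2008).
Space-time current process for independent random walks in one dimension.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{4} 307--336.

\bibitem{Mc}
D.~L. McLeish (1974).
Dependent central limit theorems and invariance principles.
\emph{Ann. Probab.} \textbf{2} 620--628.

\bibitem{Pe}
J.~Peterson (2008).
Limiting distributions and large deviations for random walks in random environments.
Ph.D. thesis, Univ. Minnesota. arXiv:0810.0257.

\bibitem{PS}
J.~Peterson and T.~Sepp\"al\"ainen (2010).
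Current fluctuations of a system of one-dimensional random walks in random environment.
\emph{Ann. Probab.} \textbf{38} 2258--2294. arXiv:0904.4768.

\bibitem{Se05}
T.~Sepp\"al\"ainen (2005).
Second-order fluctuations and current across characteristic for a one-dimensional growth model of independent random walks.
\emph{Ann. Probab.} \textbf{33} 759--797.

\bibitem{Se10}
T.~Sepp\"al\"ainen (2010).
Current fluctuations for stochastic particle systems with drift in one spatial dimension.
Lecture notes. arXiv:1004.2095.

\bibitem{So}
F.~Solomon (1975).
Random walks in a random environment.
\emph{Ann. Probab.} \textbf{3} 1--31.

\bibitem{Ze}
O.~Zeitouni (2004).
Random walks in random environment.
In \emph{Lectures on Probability Theory and Statistics}. Lecture Notes in Math. \textbf{1837} 189--312. Springer, Berlin.

\end{thebibliography}
\end{document}
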